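\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\norm}[1]{\Vert#1\Vert}

\begin{document}

\title{\bf A Short Proof of Unique Continuation for Stochastic Heat Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
L\"u and Yin proved that if a solution of a stochastic heat equation in a domain $G\subset\R^n$ vanishes on an open subset at one positive time, then it vanishes on all of $G$ at that time, and that under the Dirichlet condition it vanishes at all times. We derive both assertions from one elementary lemma, whose proof uses only the Cauchy--Schwarz inequality and the It\^o isometry. The lemma is applied once to a Hermite expansion and once to the spectral decomposition of the Dirichlet Laplacian. The argument works directly with weak solutions and needs no frequency function or commutator computation. It also removes the Lipschitz assumption on the coefficient of the noise.
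\end{abstract}

\bigskip
\noindent{\bf 2020 Mathematics Subject Classification}. Primary 60H15, 35B60.

\bigskip
\noindent{\bf Key Words}. Stochastic heat equations, unique continuation, backward uniqueness, Hermite polynomials.

\section{Introduction}

Let $T>0$, let $G\subset\R^n$ be a domain (a connected open set, possibly unbounded), and let $G_0\subset G$ be open and nonempty. This paper gives a short proof of unique continuation from $G_0$, at a single time, for the equation
\begin{equation}\label{eq}
dy-\Delta y\,dt=ay\,dt+by\,dB(t)\qquad\text{in }G\times(0,T).
\end{equation}

Here $B$ is a standard real Brownian motion on a complete filtered probability space $(\Omega,\cF,\{\cF_t\}_{t\ge0},P)$. For a Banach space $X$, the spaces $L^2_\cF(0,T;X)$, $L^\infty_\cF(0,T;X)$ and $L^2_\cF(\Omega;C([0,T];X))$ consist of the adapted $X$-valued processes that are, respectively, square integrable, bounded, and continuous with square integrable supremum. The subscript $loc$ means that the condition holds on every open set $G'\subset\subset G$. Our standing assumption is
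\[
a,\,b\in L^\infty_\cF(0,T;L^\infty_{loc}(G)).
\]

Solutions are understood as in \cite[Definitions 1.1 and 1.2]{LY}.

\begin{definition}\label{def}
A solution of \eqref{eq} is a process $y\in L^2_\cF(\Omega;C([0,T];L^2_{loc}(G)))\cap L^2_\cF(0,T;H^1_{loc}(G))$ such that, for every open $G'\subset\subset G$ and every $\psi\in H^1_0(G')$,
\begin{equation}\label{weak}
d\int_G y\psi\,dx=\int_G(-\nabla y\cdot\nabla\psi+ay\psi)\,dx\,dt+\int_G by\psi\,dx\,dB(t)\quad\text{on }[0,T].
\end{equation}
We say that $y=0$ on $\partial G\times(0,T)$ if, moreover,
\[
y\in L^2_\cF(\Omega;C([0,T];L^2(G)))\cap L^2_\cF(0,T;H^1_0(G)).
\]
\end{definition}

\begin{theorem}\label{main}
Let $T_0\in(0,T]$, and let $y$ be a solution of \eqref{eq} with $y(\cdot,T_0)=0$ in $G_0$, $P$-a.s.
\begin{enumerate}
\item[\rm(i)] Then $y(\cdot,T_0)=0$ in $G$, $P$-a.s.
\item[\rm(ii)] If also $a,b\in L^\infty_\cF(0,T;L^\infty(G))$ and $y=0$ on $\partial G\times(0,T)$, then $y=0$ in $G\times(0,T)$, $P$-a.s.
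\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{main} contains the main theorem of L\"u and Yin \cite[Theorem 1.1]{LY}. They require in addition that $b\in L^\infty_\cF(0,T;W^{1,\infty}_{loc}(G))$ in (i) and that $b\in L^\infty_\cF(0,T;W^{1,\infty}(G))$ in (ii). We have not found the statement for merely bounded $b$ in the literature. Their separate quantitative estimate for bounded convex domains, and its applications to control, are not treated here.
\end{remark}

\begin{remark}
No regularity of $\partial G$ is assumed. When $G$ is unbounded, the boundary condition in Definition \ref{def} includes square integrability at infinity. Some restriction of this kind is necessary for (ii), as Tychonoff's classical example for the heat equation on $\R$ shows.
\end{remark}

Unique continuation at one time is well understood for deterministic parabolic equations; see \cite{Chen,E,EF,EFV,KT,PW,Poon}, and \cite{Phung} for a streamlined treatment by logarithmic convexity. For stochastic equations, Zhang \cite{Zhang} proved continuation from a cylinder $G_0\times(0,T)$. The proofs of continuation from $G_0\times\{T_0\}$ that we know of are of three kinds.
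\begin{enumerate}
\item \emph{Reduction to a random equation.} A change of unknown removes the noise, and the deterministic theorem is then quoted \cite[Remark 1.1]{LY}. This needs more regularity of $b$ than \cite[Theorem 1.1]{LY} assumes.
\item \emph{Frequency functions.} L\"u and Yin \cite{LY} prove that a Gaussian-weighted Dirichlet quotient is almost monotone, bound it at the final time, and conclude with a Hardy-type inequality. Liu, Yang, Zeng and Zhang \cite{LYZZ} obtain local quantitative estimates by this method.
\item \emph{Carleman estimates from weighted identities.} Liao and L\"u \cite{LL} prove in this way a two-sphere one-cylinder inequality and strong unique continuation, allowing also a first order term.
\end{enumerate}
The last two methods apply It\^o's formula to a weighted integral of $|\nabla y|^2$. This requires second derivatives of $y$, leads to a long integration by parts, and produces a term containing $\nabla b$. Assertion (ii) then calls for a second theorem, backward uniqueness. In \cite{LY} it is quoted from \cite{Lu}, where it comes from another Carleman estimate, and the extension to unbounded domains is omitted. See \cite{BR,BN} for other results on backward uniqueness.

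Our proof replaces both theorems by one observation. The weighted norms that matter are sums $\sum_j w_j(t)\,\E|c_j(t)|^2$ in which each weight $w_j$ is monotone and each coefficient $c_j$ changes only through lower order terms. We integrate each $c_j$ from the end of the time interval at which its weight is largest. The It\^o isometry bounds the increment of $c_j$ whichever end is chosen, so the noise is no harder to handle than the potential.

The deterministic ideas behind this are known. Treating the two parts of a spectrum in opposite time directions belongs to the classical theory of abstract differential inequalities (see \cite{CL,AN}), and Kenig, Ponce and Vega \cite{KPV} use a similar two-endpoint estimate for Schr\"odinger equations. Hermite expansions were used for parabolic unique continuation by Chen \cite{Chen}, Escauriaza \cite{E}, Escauriaza and Vega \cite{EV}, and Koch and Tataru \cite{KT}. The weight $s^{-k}e^{-|x|^2/(4s)}$ and the use of large $k$ to obtain exponential decay come from \cite{E,EF}. The cut-off and the time shift $\lambda$ are as in \cite{EFV,LY}. For observations on a time interval, Liu \cite{Liu} has already avoided derivatives of the noise term, by a duality argument. What we add is Lemma \ref{key} and the fact that it yields both parts of Theorem \ref{main}.

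Section \ref{prelim} contains this lemma and two standard identities. Theorem \ref{main} is proved in Section \ref{proof}. Beyond basic It\^o calculus, we use only the completeness of the Hermite polynomials and the spectral theorem.

\section{Some Preliminaries}\label{prelim}

In the first lemma, $X$ is a separable Hilbert space with norm $|\cdot|$, and $j$ runs over a countable set.

\begin{lemma}\label{key}
Let $M\ge1$, and let $I=[t_0,t_1]\subset[0,T]$ have length at most $1/(6M)$. For each $j$, let $w_j:I\to(0,\infty)$ be deterministic and monotone, and let $c_j$ be a square integrable $X$-valued process with
\[
dc_j=f_j\,dt+g_j\,dB(t),\qquad f_j,\,g_j\in L^2_\cF(t_0,t_1;X).
\]
Suppose that $H(t)=\sum_j w_j(t)\,\E|c_j(t)|^2$ is bounded on $I$ and that, for some nonnegative $\rho\in L^1(I)$,
\begin{equation}\label{hyp}
\sum_j w_j\,\E\big(|f_j|^2+|g_j|^2\big)\le MH+\rho\quad\text{a.e. on }I.
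\end{equation}
Then
\begin{equation}\label{two}
\sup_I H\le 6\Big(H(t_0)+H(t_1)+\int_I\rho\,dt\Big).
\end{equation}
If every $w_j$ is nonincreasing, the term $H(t_1)$ can be omitted.
\end{lemma}

\begin{proof}
Fix $t\in I$. Put $\tau_j=t_0$ if $w_j$ is nonincreasing, and $\tau_j=t_1$ otherwise. On the closed interval $I_j$ between $t$ and $\tau_j$ we have $w_j\ge w_j(t)$. Also,
\[
c_j(t)=c_j(\tau_j)\pm\Big(\int_{I_j}f_j\,d\tau+\int_{I_j}g_j\,dB(\tau)\Big),
\]
where the last integral is an ordinary forward It\^o integral in both cases. Since $|I_j|\le1$, the Cauchy--Schwarz inequality and the It\^o isometry give
\[
w_j(t)\,\E|c_j(t)|^2\le 3w_j(\tau_j)\,\E|c_j(\tau_j)|^2+3\int_I w_j\,\E\big(|f_j|^2+|g_j|^2\big)\,d\tau .
\]
Summing over $j$ and using \eqref{hyp}, we get
\[
H(t)\le3\Big(H(t_0)+H(t_1)+\int_I\rho\,d\tau\Big)+3M|I|\sup_I H .
\]
As $3M|I|\le\frac12$ and $H$ is bounded, \eqref{two} follows. If every $w_j$ is nonincreasing, then $\tau_j=t_0$ for all $j$, and $H(t_1)$ does not appear.
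\end{proof}

For $x\in\R^n$ and $s,k>0$, put
\[
\theta_k(x,s)=s^{-k}e^{-|x|^2/(4s)},\qquad K=\theta_{n/2},\qquad K_\alpha=\partial_x^\alpha K,
\]
where $\alpha$ is a multi-index. The function $K$ is a multiple of the heat kernel, so $\partial_sK_\alpha=\Delta K_\alpha$. The next lemma is Parseval's identity for Hermite polynomials.

\begin{lemma}\label{parseval}
Let $\kappa_\alpha=(4\pi)^{-n/2}\,2^{|\alpha|}/\alpha!$. For all $v\in L^2(\R^n)$ and $s,k>0$,
\[
\int_{\R^n}v^2\,\theta_k(x,s)\,dx=\sum_\alpha\kappa_\alpha\,s^{|\alpha|+\frac n2-k}\Big(\int_{\R^n}v\,K_\alpha(x,s)\,dx\Big)^2 .
\]
\end{lemma}

\begin{proof}
Let $h_\alpha(z)=(-1)^{|\alpha|}e^{|z|^2/2}\partial^\alpha e^{-|z|^2/2}$. The polynomials $h_\alpha/\sqrt{\alpha!}$ form an orthonormal basis of $L^2(\R^n,(2\pi)^{-n/2}e^{-|z|^2/2}dz)$; see \cite[Chapter 1]{Th}. Under the substitution $z=x/\sqrt{2s}$ this measure becomes $(4\pi)^{-n/2}K\,dx$, and $h_\alpha(z)K=(-\sqrt{2s})^{|\alpha|}K_\alpha$. Parseval's identity is therefore the assertion for $k=n/2$. Multiplying by $s^{n/2-k}$ gives the general case.
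\end{proof}

Finally, we record the usual effect of a cut-off. For a solution $y$ of \eqref{eq} and $\varphi\in C_0^\infty(G)$, put
\begin{equation}\label{cut}
u=\varphi y,\qquad F=-2\nabla\varphi\cdot\nabla y-y\Delta\varphi,
\end{equation}
both extended by zero. Then $u\in L^2_\cF(\Omega;C([0,T];L^2(\R^n)))$ and $F\in L^2_\cF(0,T;L^2(\R^n))$.

\begin{lemma}\label{test}
Let $I\subset[0,T]$ be a closed interval, and let $p\in C^\infty(\R^n\times I)$ be a deterministic solution of $p_t+\Delta p=0$. Then, on $I$,
\[
d\int_{\R^n}up\,dx=\int_{\R^n}(au+F)p\,dx\,dt+\int_{\R^n}bup\,dx\,dB(t).
\]
\end{lemma}

\begin{proof}
Identity \eqref{weak} holds on $I$ for deterministic $\psi\in C^1(I;H^1_0(G'))$, with the additional term $\int_G y\psi_t\,dx\,dt$ on the right. Indeed, for $\psi=\eta(t)\psi_0(x)$ this is the product rule, and finite sums of such functions are dense. Take $\psi=\varphi p$. Since $p_t=-\Delta p$, integration by parts gives
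\[
\int_G(y\psi_t-\nabla y\cdot\nabla\psi)\,dx=\int_G(y\nabla\varphi\cdot\nabla p-p\nabla\varphi\cdot\nabla y)\,dx=\int_GFp\,dx.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

We write $\cB_r(x_0)$ for the open ball with center $x_0$ and radius $r$, and $\cB_r=\cB_r(0)$.

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Step 1.} We show that if $0<r<R$, $\overline{\cB_R(x_0)}\subset G$ and $y(\cdot,T_0)=0$ in $\cB_r(x_0)$, $P$-a.s., then $y(\cdot,T_0)=0$ in $\cB_R(x_0)$, $P$-a.s.

We may assume $x_0=0$. Choose $\varphi\in C_0^\infty(G)$ equal to $1$ on $\cB_R$, and define $u$ and $F$ by \eqref{cut}. Then $F=0$ in $\cB_R$. Fix $M\ge1$ such that $2a^2+b^2\le M$ on the support of $\varphi$, and set
\[
\delta=\min\{T_0,\,1/(6M)\},\qquad I=[T_0-\delta,T_0].
\]
Let $k,\lambda>0$, write $s=T_0-t+\lambda$, and define on $I$
\[
c_\alpha(t)=\int_{\R^n}u(x,t)K_\alpha(x,s)\,dx,\qquad w_\alpha(t)=\kappa_\alpha\,s^{|\alpha|+\frac n2-k}.
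\]
Each $w_\alpha$ is a multiple of a power of $s$, hence monotone. By Lemma \ref{test}, $dc_\alpha=f_\alpha\,dt+g_\alpha\,dB(t)$ with $f_\alpha=\int(au+F)K_\alpha\,dx$ and $g_\alpha=\int buK_\alpha\,dx$. Lemma \ref{parseval}, applied to $u$, $au+F$ and $bu$, shows that
\[
H(t)=\sum_\alpha w_\alpha(t)\,\E c_\alpha(t)^2=\E\int_{\R^n}u^2(x,t)\,\theta_k(x,s)\,dx
\]
and
\[
\sum_\alpha w_\alpha\,\E(f_\alpha^2+g_\alpha^2)=\E\int_{\R^n}\big[(au+F)^2+b^2u^2\big]\theta_k\,dx\le MH+2\,\E\int_{\R^n}F^2\theta_k\,dx .
\]
The function $H$ is bounded because $\theta_k\le\lambda^{-k}$. Hence Lemma \ref{key} gives
\begin{equation}\label{carleman}
H(t)\le6H(T_0-\delta)+6H(T_0)+12\,\E\int_I\int_{\R^n}F^2\theta_k\,dx\,dt,\qquad t\in I.
\end{equation}

We bound the three terms on the right, with constants $C$ independent of $k$ and $\lambda$. The first is at most $C\delta^{-k}$. Since $u(\cdot,T_0)=0$ in $\cB_r$, the second is at most $C\lambda^{-k}e^{-r^2/(4\lambda)}$, which tends to $0$ as $\lambda\to0$. In the third, only $|x|\ge R$ contributes, and there
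\[
\theta_k\le\max_{\sigma>0}\,\sigma^{-k}e^{-R^2/(4\sigma)}=(es_k)^{-k},\qquad\text{where } s_k=\frac{R^2}{4k}
\]
is the point at which the maximum is attained. So the third term is at most $C(es_k)^{-k}$.

Let $k$ be so large that $es_k\le\delta$. Then $\delta^{-k}\le(es_k)^{-k}$ and $T_0-s_k\in I$. Taking $t=T_0-s_k$ in \eqref{carleman}, letting $\lambda\to0$ and multiplying by $s_k^k$, we obtain
\[
\E\int_{\R^n}u^2(x,T_0-s_k)\,e^{-k|x|^2/R^2}\,dx\le Ce^{-k}.
\]
Thus, for every $q\in(0,1)$,
\[
\E\int_{\cB_{qR}}y^2(x,T_0-s_k)\,dx\le Ce^{-k(1-q^2)} .
\]
Let $k\to\infty$. Then $s_k\to0$, and the continuity of $y$ in time gives $\E\int_{\cB_{qR}}y^2(x,T_0)\,dx=0$. Letting $q\to1$ proves the claim.

\medskip
\textbf{Step 2.} Let $U$ be the set of points of $G$ having a neighborhood in which $y(\cdot,T_0)=0$, $P$-a.s. It is open and contains $G_0$. Given $x\in G\cap\overline U$, choose $R>0$ with $\cB_{3R}(x)\subset G$, and a point $x_0\in U\cap\cB_R(x)$. Step 1 yields $x\in\cB_R(x_0)\subset U$. Thus $U$ is closed in $G$, and $U=G$ by connectedness. Countably many such neighborhoods cover $G$, so (i) follows.

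\medskip
\textbf{Step 3.} Under the assumptions of (ii), identity \eqref{weak} extends by density to all $\psi\in H_0^1(G)$. Let $A$ be the nonnegative self-adjoint operator in $X=L^2(G)$ associated with the form $\int_G|\nabla v|^2dx$ on $H^1_0(G)$. For $j=0,1,2,\dots$, let $\Pi_j$ be its spectral projection for the interval $[j,j+1)$. With $\norm{\cdot}$ denoting the norm of $X$, every $v\in X$ satisfies
\[
\Pi_jv\in D(A)\subset H_0^1(G),\qquad\norm{(j-A)\Pi_jv}\le\norm{\Pi_jv},\qquad\sum_j\norm{\Pi_jv}^2=\norm{v}^2 .
\]
Taking $\psi=\Pi_jv$ in \eqref{weak}, for $v$ in a countable dense subset of $X$, we find that $c_j=e^{jt}\Pi_jy$ satisfies $dc_j=f_j\,dt+g_j\,dB(t)$ with
\[
f_j=e^{jt}\big[(j-A)\Pi_jy+\Pi_j(ay)\big],\qquad g_j=e^{jt}\,\Pi_j(by).
\]
For $k\ge0$, choose the monotone weights $w_j(t)=e^{2(k-j)t}$. Then $H(t)=e^{2kt}\,\E\norm{y(t)}^2$, and \eqref{hyp} holds with $\rho=0$ and $M=2+2\norm{a}_\infty^2+\norm{b}_\infty^2$. By Lemma \ref{key}, on every interval $[t_0,t_1]\subset[0,T]$ of length at most $1/(6M)$,
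\begin{equation}\label{back}
\E\norm{y(t)}^2\le6e^{-2k(t-t_0)}\,\E\norm{y(t_0)}^2+6e^{2k(t_1-t)}\,\E\norm{y(t_1)}^2 .
\end{equation}

If $y(t_1)=0$, letting $k\to\infty$ gives $y(t)=0$ for $t\in(t_0,t_1]$, and also for $t=t_0$ by continuity. If instead $y(t_0)=0$, take $k=0$. All the weights are then nonincreasing, so the last term of \eqref{back} can be omitted, and again $y=0$ on $[t_0,t_1]$. By (i), $y(T_0)=0$. Finitely many steps backward and forward from $T_0$ now cover $[0,T]$, which proves (ii).
\end{proof}

\begin{remark}
Step 1 used the vanishing of $y(\cdot,T_0)$ near $x_0$ only to show that $H(T_0)\to0$ as $\lambda\to0$, for each fixed $k$. For this it is enough that
\[
\E\int_{\cB_r(x_0)}y^2(x,T_0)\,dx=O(r^N)\quad\text{as }r\to0,\ \text{for every }N.
\]
Indeed, splitting the integral at $|x-x_0|=\lambda^{1/4}$ gives $H(T_0)\le C_N\lambda^{-k}\big(\lambda^{N/4}+e^{-1/(4\sqrt\lambda)}\big)$ for small $\lambda$, and one takes $N>4k$. So (i) also holds when $y(\cdot,T_0)$ vanishes to infinite order at a single point of $G$. For smoother coefficients, this strong unique continuation property is due to Liao and L\"u \cite{LL}.
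\end{remark}

\begin{thebibliography}{99}

\bibitem{AN} S.~Agmon and L.~Nirenberg, \emph{Properties of solutions of ordinary differential equations in Banach space}, Comm. Pure Appl. Math. {\bf 16} (1963), 121--239.

\bibitem{BR} V.~Barbu and M.~R\"ockner, \emph{Backward uniqueness of stochastic parabolic like equations driven by Gaussian multiplicative noise}, arXiv:1409.3692.

\bibitem{BN} Z.~Brze\'zniak and M.~Neklyudov, \emph{Backward uniqueness and the existence of the spectral limit for some parabolic SPDEs}, arXiv:0806.0616.

\bibitem{Chen} X.-Y.~Chen, \emph{A strong unique continuation theorem for parabolic equations}, Math. Ann. {\bf 311} (1998), 603--630.

\bibitem{CL} P.~J.~Cohen and M.~Lees, \emph{Asymptotic decay of solutions of differential inequalities}, Pacific J. Math. {\bf 11} (1961), 1235--1249.

\bibitem{E} L.~Escauriaza, \emph{Carleman inequalities and the heat operator}, Duke Math. J. {\bf 104} (2000), 113--127.

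\bibitem{EF} L.~Escauriaza and F.~J.~Fern\'andez, \emph{Unique continuation for parabolic operators}, Ark. Mat. {\bf 41} (2003), 35--60.

\bibitem{EFV} L.~Escauriaza, F.~J.~Fern\'andez and S.~Vessella, \emph{Doubling properties of caloric functions}, Appl. Anal. {\bf 85} (2006), 205--223.

\bibitem{EV} L.~Escauriaza and L.~Vega, \emph{Carleman inequalities and the heat operator II}, Indiana Univ. Math. J. {\bf 50} (2001), 1149--1169.

\bibitem{KPV} C.~E.~Kenig, G.~Ponce and L.~Vega, \emph{On unique continuation for nonlinear Schr\"odinger equations}, Comm. Pure Appl. Math. {\bf 56} (2003), 1247--1262.

\bibitem{KT} H.~Koch and D.~Tataru, \emph{Carleman estimates and unique continuation for second order parabolic equations with nonsmooth coefficients}, Comm. Partial Differential Equations {\bf 34} (2009), 305--366.

\bibitem{LL} Z.~Liao and Q.~L\"u, \emph{Stability estimate for an inverse stochastic parabolic problem of determining unknown time-varying boundary}, arXiv:2309.11423.

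\bibitem{Liu} X.~Liu, \emph{Global Carleman estimate for stochastic parabolic equations, and its application}, ESAIM Control Optim. Calc. Var. {\bf 20} (2014), 823--839.

\bibitem{LYZZ} Y.~Liu, D.~Yang, X.~Zeng and C.~Zhang, \emph{Quantitative uniqueness estimates for stochastic parabolic equations on the whole Euclidean space}, arXiv:2402.12703.

\bibitem{Lu} Q.~L\"u, \emph{Carleman estimate for stochastic parabolic equations and inverse stochastic parabolic problems}, Inverse Problems {\bf 28} (2012), 045008.

\bibitem{LY} Q.~L\"u and Z.~Yin, \emph{Unique continuation for stochastic heat equations}, ESAIM Control Optim. Calc. Var. {\bf 21} (2015), 378--398. Statements are numbered as in arXiv:1305.3888.

\bibitem{Phung} K.~D.~Phung, \emph{Carleman commutator approach in logarithmic convexity for parabolic equations}, arXiv:1802.05949.

\bibitem{PW} K.~D.~Phung and G.~Wang, \emph{Quantitative unique continuation for the semilinear heat equation in a convex domain}, J. Funct. Anal. {\bf 259} (2010), 1230--1247.

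\bibitem{Poon} C.-C.~Poon, \emph{Unique continuation for parabolic equations}, Comm. Partial Differential Equations {\bf 21} (1996), 521--539.

\bibitem{Th} S.~Thangavelu, \emph{Lectures on Hermite and Laguerre Expansions}, Princeton University Press, Princeton, 1993.

\bibitem{Zhang} X.~Zhang, \emph{Unique continuation for stochastic parabolic equations}, Differential Integral Equations {\bf 21} (2008), 81--93.

\end{thebibliography}

\end{document}
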